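\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\I}{{\mathcal I}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ch}{Ch}

\begin{document}

\title[Zero in the spectrum and arbitrary coverings]
{On the zero-in-the-spectrum conjecture for arbitrary coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For every $n\ge 5$ we construct a closed smooth $n$-manifold with infinite fundamental group such that \emph{none} of its infinite connected coverings has zero in the spectrum of the Laplacian on $L^2$ forms of any degree. The spectral gap is uniform over all coverings. Moreover, the unreduced $L^p$ cohomology of every infinite connected covering vanishes for all $1<p<\infty$. The ranges of $n$ and of $p$ are both sharp.
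\end{abstract}

\maketitle

\section{\bf The main results}

Let $\Delta_j$ denote the Laplacian on square integrable $j$-forms of a complete Riemannian manifold. The following two problems go back to M. Gromov \cite{G} and to J. Lott \cite{L} respectively.

\subsection*{Conjecture A}{\it The universal covering of a closed aspherical manifold satisfies $0\in\spec(\Delta_j)$ for at least one $j$.}

\subsection*{Conjecture B}{\it Every complete Riemannian manifold has this property.}

\medskip

M. Farber and S. Weinberger \cite{FW} disproved Conjecture B. For each $n\ge6$ they found a closed $n$-manifold whose universal covering is a counterexample. N. Higson, J. Roe and T. Schick \cite{HRS} determined the fundamental groups of such manifolds, again for $n\ge 6$, and S. Ye \cite{Y1}, \cite{Y2} derived these results from a general plus construction.

These theorems concern one covering and the exponent $p=2$. The manifolds of \cite{FW} have a product of three free groups as fundamental group. They therefore have infinite cyclic coverings, and on those zero does lie in the spectrum. We show that one closed manifold can serve for all coverings and all exponents at once. Coverings are assumed to be connected and to carry the lifted metric. They need not be regular.

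\begin{theorem}\label{t1}
Let $n\ge5$ and $k=\lfloor (n-1)/2\rfloor$. There is a closed orientable smooth $n$-manifold $M$, with infinite residually finite fundamental group and $(k-1)$-connected universal covering, which has the following property. For every Riemannian metric on $M$ there are constants $\varepsilon>0$ and $C_p$, $1<p<\infty$, such that for every covering $\hat M\to M$ and every degree $j$:
\begin{enumerate}
\item[(i)] if the covering is infinite, then $\spec(\Delta_j)\subset[\varepsilon,\infty)$ on $\hat M$;
\item[(ii)] if the covering is finite, then $\spec(\Delta_j)\subset\{0\}\cup[\varepsilon,\infty)$ on $\hat M$, and every harmonic form on $\hat M$ is lifted from $M$;
\item[(iii)] if the covering is infinite and $1<p<\infty$, then every closed $L^p$ form $\omega$ on $\hat M$ equals $d\eta$ for a form $\eta$ with $\|\eta\|_p\le C_p\|\omega\|_p$.
\end{enumerate}
On the other hand, every closed manifold of dimension $n\le4$ with infinite fundamental group has an infinite covering on which $0\in\spec(\Delta_j)$ for some $j$.
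\end{theorem}

Statement (iii) cannot hold for $p=\infty$, because of the constant functions. It cannot hold for $p=1$, because of the compactly supported $n$-forms with nonzero integral.

We deduce Theorem \ref{t1} from a statement about local coefficients. A Banach space is \emph{super-reflexive} if it has an equivalent uniformly convex norm. By an \emph{ergodic module} over a group $\pi$ we mean a complex super-reflexive Banach space with a uniformly bounded linear action of $\pi$ that has no nonzero invariant vectors. Homology and cohomology are always unreduced.

\begin{theorem}\label{t2}
Let $k\ge2$ and $n\ge 2k+1$, let $q$ be a prime, and let $\pi$ be a torsion-free cocompact lattice in $\SL_{k+2}(\Q_q)$. There is a closed orientable smooth $n$-manifold $M$, with $\pi_1(M)=\pi$ and $(k-1)$-connected universal covering, such that $H^*(M;V)=0$ for every ergodic module $V$.
\end{theorem}

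Such lattices exist by \cite{BH} and Selberg's lemma. They are infinite, finitely generated and linear, hence residually finite. The manifold $M$ will be the boundary of a thickening of the following complex.

\begin{theorem}\label{t3}
For $k$ and $\pi$ as in Theorem \ref{t2} there is a finite $(k+1)$-dimensional cell complex $Y$, with $\pi_1(Y)=\pi$ and $(k-1)$-connected universal covering, such that $H^*(Y;V)=0$ for every ergodic module $V$.
\end{theorem}

For unitary coefficients we can say exactly which groups occur.

\begin{theorem}\label{t4}
Let $n\ge5$. The following conditions on a finitely presented group $\pi$ are equivalent:
\begin{enumerate}
\item[(a)] $H^1(\pi;V)=H^2(\pi;V)=0$ for every unitary ergodic module $V$;
\item[(b)] $\pi$ is the fundamental group of a closed smooth $n$-manifold $M$ with $H^*(M;V)=0$ for every unitary ergodic module $V$.
\end{enumerate}
Every manifold as in {\rm(b)} satisfies {\rm(i)} and {\rm(ii)} of Theorem \ref{t1}.
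\end{theorem}

Condition (a) is the property $(T_2)$ of U. Bader and R. Sauer, who proved it, for example, for $\SL_m(\Z)$ with $m\ge4$; see \cite{BS1}, \cite{BS2}. In some dimensions we can also remove the harmonic forms of degrees $0<j<n$ in (ii).

\begin{theorem}\label{t5}
Let $n\ge7$ and $n\equiv3\pmod 4$. There is a smooth rational homology $n$-sphere $M$, with infinite residually finite fundamental group, such that $H^*(M;V)=0$ for every unitary ergodic module $V$. Consequently, for every metric on $M$ there is $\varepsilon>0$ such that $\Delta_j\ge\varepsilon$ for $0<j<n$ on all coverings of $M$, finite or infinite. In particular all finite coverings of $M$ are rational homology spheres.
\end{theorem}

For comparison, towers of coverings of hyperbolic $3$-manifolds with a uniform gap on coexact $1$-forms were constructed in \cite{AAGLZ}. The manifolds of Theorems \ref{t1}, \ref{t2} and \ref{t5} are not aspherical, and we do not decide Conjecture A.

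Like \cite{FW} and \cite{HRS}, we follow M. Kervaire \cite{K} and attach cells along a basis of the top homology of a skeleton. In \cite{FW} and \cite{HRS} the basis is found over a $C^*$-algebra and then approximated over the group ring. This step is not available for Theorem \ref{t3}: the supremum of the operator norms on the spaces $\ell^p(\pi)$, $1<p<\infty$, is the $\ell^1$ norm, and $H_0(\pi;\ell^1(\pi))\ne0$. Instead we formally invert finitely many matrices of the form $1-\theta$, where $\theta$ is an averaging operator on the chambers of a building. We then remove the denominators exactly, at the cost of extra cells.

The localization is that of P. M. Cohn \cite{Co}, which was used in homology surgery by P. Vogel \cite{V}. Vanishing of the cohomology of our lattices below the rank goes back to H. Garland \cite{Ga} and W. Casselman \cite{Ca}; for Banach coefficients see \cite{BS2} and \cite{BBBS}. We need a version over a single localized ring. We prove it by adapting the argument of \cite{Ca} and \cite[Chapter X]{BW} to the Hecke algebra, using a complex of the type considered by S. Kato \cite{Ka}. The main analytic input is V. Lafforgue's Banach property (T).

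\section{\bf Proofs of Theorems 2 and 3}

{\bf A. Localization.}
Let $\pi$ be a group and $\Lambda=\Q[\pi]$. If $X$ is a connected cell complex with fundamental group $\pi$, the chains $C_*(\tilde X)$ of its universal covering are left $\pi$-modules. We compute $H_*(X;V)$ from $V\otimes_\pi C_*(\tilde X)$ and $H^*(X;V)$ from $\Hom_\pi(C_*(\tilde X),V)$. A Banach module is a left module; for homology it is made into a right module by $vg=g^{-1}v$.

Let $\Sigma$ be a set of square matrices over $\Lambda$. The \emph{Cohn localization} $R=\Sigma^{-1}\Lambda$ is obtained by adjoining to $\Lambda$, for each $\sigma\in\Sigma$, the entries of a matrix $\sigma'$ of the same size, subject only to $\sigma\sigma'=\sigma'\sigma=1$. Call a left $\Lambda$-module $V$ \emph{local} if every $\sigma\in\Sigma$ acts bijectively on $V^d$, where $d$ is the size of $\sigma$. The action of $\Lambda$ on a local module extends to $R$, and
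\[
\Hom_\pi(C_*(\tilde X),V)=\Hom_R(R\otimes_\pi C_*(\tilde X),V).
\]
An acyclic bounded complex of free modules is contractible. Hence for finite $X$
\begin{equation}\label{e1}
H_*(X;R)=0\quad\Longrightarrow\quad H^*(X;V)=0\ \text{ for all local }V.
\end{equation}

We use the following standard normal form, cf. \cite[Chapter 7]{Co}.

\begin{lemma}\label{l6}
Every matrix over $R$ can be written as $BA^{-1}C$, where $A,B,C$ are matrices over $\Lambda$, and $A$ is square and invertible over $R$.
\end{lemma}

\begin{proof}
Elements of $\Lambda$ and entries of the matrices $\sigma^{-1}$ have this form, and they generate $R$. The form is preserved by sums and products:
\begin{align*}
B_1A_1^{-1}C_1+B_2A_2^{-1}C_2&=
\begin{pmatrix}B_1&B_2\end{pmatrix}
\begin{pmatrix}A_1&0\\0&A_2\end{pmatrix}^{-1}
\begin{pmatrix}C_1\\C_2\end{pmatrix},\\
B_1A_1^{-1}C_1\cdot B_2A_2^{-1}C_2&=
\begin{pmatrix}B_1&0\end{pmatrix}
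\begin{pmatrix}A_1&-C_1B_2\\0&A_2\end{pmatrix}^{-1}
\begin{pmatrix}0\\C_2\end{pmatrix}.
\end{align*}
This proves the lemma for elements of $R$. It follows for matrices with one nonzero entry, and then, by addition, for all matrices.
\end{proof}

{\bf B. Attaching cells.}

\begin{proposition}\label{p7}
Let $k\ge2$, and let $X$ be a finite $k$-dimensional complex with $\pi_1(X)=\pi$ and $(k-1)$-connected universal covering. Suppose that $H_j(\pi;R)=0$ for $0\le j\le k$. Then one can attach finitely many $(k+1)$-cells to a finite bouquet $X_1=X\vee S^k\vee\dots\vee S^k$ so that the resulting complex $Y$ has $H_*(Y;R)=0$.
\end{proposition}

\begin{proof}
A $K(\pi,1)$ is obtained from $X$ by attaching $(k+1)$-cells along generators of $\pi_k(X)=H_k(\tilde X)$, and then cells of higher dimension. So the hypothesis says that $H_j(X;R)=0$ for $j<k$, and that the left $R$-module $H_k(X;R)$ is generated by images of elements of $\pi_k(X)$.

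Put $F_j=R\otimes_\pi C_j(\tilde X)$. The exact sequence
\[
0\to H_k(X;R)\to F_k\to\dots\to F_0\to0
\]
splits, and therefore
\[
H_k(X;R)\oplus F_{k-1}\oplus F_{k-3}\oplus\cdots\ \simeq\ F_k\oplus F_{k-2}\oplus\cdots.
\]
Taking a bouquet with $S^k$ preserves the hypotheses and adds a summand $R$ to $H_k(X;R)$. We may thus assume that $H_k(X;R)$ has a finite basis, which we write as a column $b$. There is a finite column $z$ of elements of $\pi_k(X)$ such that $b=Dz$ in $H_k(X;R)$ for some matrix $D$ over $R$. Write $D=BA^{-1}C$ as in Lemma \ref{l6}, with $A$ of size $l$.

Let $X_1$ be the bouquet of $X$ with $l$ further $k$-spheres, and let $e$ be the column of their classes. Then $(b,e)$ is a basis of $H_k(X_1;R)$. Consider the columns
\[
u=Ae-Cz,\qquad v=Be,
\]
whose entries lie in $\Q\otimes\pi_k(X_1)$. Over $R$ the matrix $A$ is invertible and the entries of $Cz$ are combinations of those of $b$. Hence $(b,u)$ is a basis of $H_k(X_1;R)$. Since
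\[
v=BA^{-1}u+BA^{-1}Cz=BA^{-1}u+b,
\]
$(v,u)$ is a basis too. Multiplying by a common denominator, we obtain $y_1,\dots,y_m\in\pi_k(X_1)$ whose images form a basis of $H_k(X_1;R)$.

Attach $(k+1)$-cells along $y_1,\dots,y_m$ to get $Y$. The homology $H_*(Y,X_1;R)$ is concentrated in degree $k+1$, and the boundary map carries it isomorphically onto $H_k(X_1;R)$. Thus $H_*(Y;R)=0$.
\end{proof}

{\bf C. The building and its Hecke algebra.}
Put $r=k+1$ and let $\pi$ be a torsion-free cocompact lattice in $G=\SL_{r+1}(\Q_q)$. The Bruhat--Tits building $\B$ of $G$ is a contractible simplicial complex of dimension $r$. The group $\pi$ acts on it freely and cocompactly, preserving types. So $\pi\backslash\B$ is a finite $K(\pi,1)$.

Let $(W,S)$ be the affine Weyl group, with $S=\{s_0,\dots,s_r\}$ and length function $|w|$. For $J\subsetneq S$ the subgroup $W_J$ generated by $J$ is finite. The set $S_0=\{s_1,\dots,s_r\}$ generates the symmetric group $W_0$, and $W=W_0\ltimes L$, where $L\subset\Z^{r+1}$ consists of the vectors with coordinate sum zero. We write $t_\lambda\in W$ for the translation by $\lambda\in L$.

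The set of chambers of $\B$ is $\Ch=G/\I$, where $\I$ is an Iwahori subgroup. It is the Borel subgroup of a Tits system in $G$ with Weyl group $W$, see \cite{IM}. The Weyl distance is defined by $\delta(g\I,h\I)=w$ if $g^{-1}h\in\I w\I$. For each chamber $c$ there are $q^{|w|}$ chambers $c'$ with $\delta(c,c')=w$.

The \emph{Hecke algebra} $\HH$ over $\Q$ has a basis $\tau_w$, $w\in W$, with
\[
\tau_u\tau_w=\tau_{uw}\ \text{ if }|uw|=|u|+|w|,\qquad
\tau_s^2=(1-q^{-1})\tau_s+q^{-1}\quad(s\in S).
\]
Here $\tau_w$ is $q^{-|w|}$ times the usual basis element. We make $\Q$ into an $\HH$-module by letting every $\tau_w$ act as $1$. The space $E=\Q[\Ch]$ is a free left $\Lambda$-module of finite rank. It has a commuting right action of $\HH$, given by
\[
c\,\tau_w=q^{-|w|}\sum_{\delta(c,c')=w}c'.
\]

\begin{lemma}\label{l8}
For every right $\Lambda$-module $V$ we have
\[
H_j(\pi;V)\simeq\Tor_j^{\HH}(V\otimes_\Lambda E,\Q).
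\]
\end{lemma}

\begin{proof}
For $J\subsetneq S$ let $\HH_J$ be the span of the $\tau_w$ with $w\in W_J$. The left module $P_J=\HH\otimes_{\HH_J}\Q$ is projective, since it is isomorphic to $\HH e_J$ for the idempotent
\[
e_J=\Big(\sum_{w\in W_J}q^{|w|}\Big)^{-1}\sum_{w\in W_J}q^{|w|}\tau_w.
\]
The element $\tau_w\otimes1\in P_J$ depends only on the coset $wW_J$, and in this way $W/W_J$ is a basis of $P_J$.

Put $P_j=\bigoplus_{|J|=r-j}P_J$ for $0\le j\le r$. Define the differential on $P_J$ as the alternating sum, over the ordered set of $s\in S\setminus J$, of the projections $P_J\to P_{J\cup\{s\}}$. In the bases just described, $P_*$ is the simplicial chain complex of the Coxeter complex of $W$, which is homeomorphic to $\R^r$. So $P_*$ is a projective resolution of the $\HH$-module $\Q$.

The space $E\otimes_\HH P_J$ is the quotient of $E$ by the span of the elements $c\tau_s-c$ with $c\in\Ch$ and $s\in J$. As $c$ runs through the $q+1$ chambers of one $s$-panel, these elements span all combinations of those chambers with coefficient sum zero. So the quotient identifies $s$-adjacent chambers for $s\in J$, and it has as a basis the simplices of $\B$ of cotype $J$. Therefore $E\otimes_\HH P_*=C_*(\B;\Q)$. Tensoring with $V$ over $\Lambda$ gives the lemma.
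\end{proof}

{\bf D. Vanishing over the localized ring.}
We need the following consequences of Bernstein's presentation of $\HH$, see \cite[\S3]{Lu}. There is a homomorphism $\lambda\mapsto\theta_\lambda$ from $L$ to the units of $\HH$, with $\theta_\lambda=\tau_{t_\lambda}$ for dominant $\lambda$, which has the following properties. We write $\A$ for the span of all $\theta_\lambda$.
\begin{enumerate}
\item[(B1)] The products $\tau_w\theta_\lambda$, with $w\in W_0$ and $\lambda\in L$, form a basis of $\HH$.
\item[(B2)] For $s\in S_0$ we have $\A\tau_s\subset\tau_s\A+\A$. If $s\lambda=\lambda$, then $\theta_\lambda$ commutes with $\tau_s$.
\end{enumerate}
Our $\theta_\lambda$ differ from those of \cite{Lu} by integer powers of $q$, which does not affect these statements.

For $i=1,\dots,r$ let $\lambda_i\in L$ have its first $i$ coordinates equal to $r+1-i$ and the others equal to $-i$. This vector is dominant, nonzero, and fixed by $S_0\setminus\{s_i\}$. Choose a basis of $E$ over $\Lambda$ consisting of chambers. Until the end of this section, \emph{$\Sigma$ is the set of matrices of the $r$ endomorphisms $1-\theta_{\lambda_i}$ of $E$}, and $R=\Sigma^{-1}\Lambda$.

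\begin{proposition}\label{p9}
$H_j(\pi;R)=0$ for $0\le j<r$.
\end{proposition}

\begin{proof}
Each $1-\theta_{\lambda_i}$ acts bijectively on the right $\HH$-module $U=R\otimes_\Lambda E$. By Lemma \ref{l8} we must show that $\Tor^\HH_j(U,\Q)=0$ for $j<r$.

For $J\subset S_0$ put $\HH(J)=\HH_J\A$. This is a subalgebra by (B2). By (B1), $\HH$ is a free right $\HH(J)$-module, with basis the $\tau_w$ for which $w\in W_0$ is shortest in $wW_J$. Hence $K_J=\HH\otimes_{\HH(J)}\Q$ has the basis $W_0/W_J$, the coset $wW_J$ corresponding to $\tau_w\otimes1$. In particular $K_{S_0}=\Q$.

Put $K_j=\bigoplus_{|J|=r-j}K_J$, where now $J\subset S_0$, and again take alternating sums of projections as differentials. In these bases $K_*$ is the augmented chain complex of the Coxeter complex of $W_0$, with degrees raised by one. That Coxeter complex is a sphere of dimension $r-1$. We obtain an exact sequence of left $\HH$-modules
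\begin{equation}\label{e2}
0\to Z\to K_r\to\dots\to K_1\to\Q\to0,
\end{equation}
where $Z$ is the kernel of the top differential.

Let $J\ne S_0$ and choose $s_i\in S_0\setminus J$. Since $\HH$ is free over $\HH(J)$,
\[
\Tor^\HH_*(U,K_J)\simeq\Tor_*^{\HH(J)}(U,\Q).
\]
The element $1-\theta_{\lambda_i}$ is central in $\HH(J)$, by (B2). So its actions on $U$ and on $\Q$ induce the same endomorphism of the right hand side. The first action is bijective and the second is zero. Hence $\Tor_*^\HH(U,K_j)=0$ for $1\le j\le r$. Dimension shifting along \eqref{e2} now gives
\[
\Tor_j^\HH(U,\Q)\simeq\Tor^\HH_{j-r}(U,Z),
\]
which is zero for $j<r$.
\end{proof}

{\bf E. Ergodic modules are local.}
We quote two results. First, a uniformly bounded linear action on a super-reflexive space preserves an equivalent uniformly convex norm \cite[Proposition 2.3]{BFGM}. We always use such a norm.

Second, every affine isometric action of our lattice $\pi$ on a uniformly convex Banach space has a fixed point. This is due to Lafforgue \cite{La1}, \cite{La2}; see \cite[Proposition 1.6]{Li} for a statement covering all cocompact lattices in almost simple groups of rank at least two over non-archimedean local fields. For an ergodic module $V$ it gives $H^1(\pi;V)=0$. The coboundary map from $V$ to the Banach space of $1$-cocycles is then bijective, hence bounded below. Therefore
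\begin{equation}\label{e3}
gv_\nu-v_\nu\to0\ \text{ for all }g\in\pi\quad\Longrightarrow\quad v_\nu\to0
\end{equation}
for every sequence $v_\nu$ in $V$.

\begin{proposition}\label{p10}
Every ergodic module $V$ is local.
\end{proposition}

\begin{proof}
Fix $i$ and put $t=t_{\lambda_i}$. The space $\Hom_\Lambda(E,V)$ consists of the equivariant maps $f:\Ch\to V$. Give it the norm $\|f\|^2=\sum_{c\in\pi\backslash\Ch}\|f(c)\|^2$. We have to show that $1-\Theta$ is invertible, where
\[
(\Theta f)(c)=q^{-|t|}\sum_{\delta(c,c')=t}f(c').
\]
Both projections from $\{(c,c'):\delta(c,c')=t\}$ to $\Ch$ are $q^{|t|}$-to-one. This remains true after dividing by the free action of $\pi$. Consequently
\begin{equation}\label{e4}
\|f\|^2-\|\Theta f\|^2=\sum_{c\in\pi\backslash\Ch}
\Big(q^{-|t|}\sum_{\delta(c,c')=t}\|f(c')\|^2-\|(\Theta f)(c)\|^2\Big).
\end{equation}
Each bracket is nonnegative by convexity. So $\|\Theta\|\le1$.

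Suppose that $1-\Theta$ is not invertible. Then $1$ is a boundary point of the spectrum of $\Theta$, so there are unit vectors $f_\nu$ with $\Theta f_\nu-f_\nu\to0$. For these vectors every bracket in \eqref{e4} tends to zero. The square of a uniformly convex norm is a uniformly convex function on the unit ball. Hence, for fixed $c$, the differences between the finitely many vectors $f_\nu(c')$ with $\delta(c,c')=t$ tend to zero. Their average is $(\Theta f_\nu)(c)$, so
\begin{equation}\label{e5}
f_\nu(c')-f_\nu(c)\to0
\end{equation}
whenever $\delta(c,c')=t$.

The subgroup of $G$ generated by $\I t\I$ contains $\I$. As in any Tits system, it therefore equals $\I W_J\I$ for some $J\subset S$. Then $W_J$ contains $t$, which has infinite order. So $J=S$ and the subgroup is $G$. This means that the undirected graph on $\Ch$ whose edges are the pairs with $\delta(c,c')=t$ is connected. Hence \eqref{e5} holds for all pairs of chambers.

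Apply \eqref{e5} with $c'=gc$, $g\in\pi$. By \eqref{e3} we get $f_\nu(c)\to0$ for every $c$. This contradicts $\|f_\nu\|=1$.
\end{proof}

Let $X$ be the $k$-skeleton of $\pi\backslash\B$. By Proposition \ref{p9} it satisfies the hypotheses of Proposition \ref{p7}, which gives a complex $Y$ with $H_*(Y;R)=0$. The universal covering of $Y$ is $(k-1)$-connected by construction. Proposition \ref{p10} and \eqref{e1} complete the proof of Theorem \ref{t3}. \qed

\medskip

{\bf F. Passing to manifolds.}
Let $Y$ be any finite connected complex of dimension at most $k+1$, where $k\ge2$, and let $n\ge2k+1$. In place of the regular neighborhood in $\R^{n+1}$ used in \cite{FW}, we take an abstract thickening, cf. \cite{W}. It is a compact stably parallelized $(n+1)$-manifold $N\simeq Y$ with handles of index at most $k+1$. We recall its construction.

We may assume that $Y$ has one vertex, and we start with a ball. Let $1\le j\le k+1$ and suppose that the $(j-1)$-skeleton has been thickened to $N_{j-1}$. By the dual handle decomposition, the pair $(N_{j-1},\partial N_{j-1})$ is $(n+1-j)$-connected. So the attaching maps of the $j$-cells can be deformed into the boundary. Since $2(j-1)<n$, they can be made into disjoint embeddings. Their normal bundles are stably trivial of rank $n+1-j\ge j$, hence trivial. The map $\pi_{j-1}(O(n+1-j))\to\pi_{j-1}(O)$ is onto, so the framings can be chosen to let the stable parallelization extend over the $j$-handles. This gives $N_j$, and finally $N=N_{k+1}$.

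Put $M=\partial N$. The dual handles have index at least $n-k\ge k+1$, so the pair $(N,M)$ is $k$-connected. Thus $M$ is connected and orientable, and $\pi_j(M)\to\pi_j(Y)$ is bijective for $j<k$ and onto for $j=k$. In particular $\pi_1(M)=\pi_1(Y)$.

\begin{lemma}\label{l11}
Let $V$ be a Banach module over $\pi_1(Y)$ such that $H^*(Y;V)=0$ and $H^*(Y;V^*)=0$. Then $H^*(M;V)=0$.
\end{lemma}

\begin{proof}
The cochain complex of $Y$ with coefficients in $V^*$ is the Banach dual of the chain complex with coefficients in $V$. A bounded complex of Banach spaces is exact if its dual is, by the closed range theorem. So $H_*(N;V)=0$. Poincar\'e--Lefschetz duality gives $H^*(N,M;V)=0$. Since also $H^*(N;V)=0$, the exact sequence of the pair $(N,M)$ gives the result.
\end{proof}

The dual of an ergodic module is ergodic. Indeed, super-reflexivity and uniform boundedness pass to the dual. A nonzero invariant functional on $V$ would attain its norm at exactly one unit vector, by uniform convexity, and this vector would be invariant. Theorem \ref{t2} now follows from Theorem \ref{t3} and Lemma \ref{l11}. \qed

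\section{\bf Proofs of Theorems 1, 4 and 5}

{\bf G. Proof of Theorem \ref{t1}.}
Take $M$ from Theorem \ref{t2}. For $1<p<\infty$ every closed subspace of an $\ell^p$ space is uniformly convex. So Proposition \ref{p12} of the Appendix applies for each such $p$, and it gives (i), (ii) and (iii).

Now let $M$ be a closed manifold of dimension $n\le4$ with infinite fundamental group. We may replace $M$ by a finite covering, so we assume it is orientable. If $b_1(M)>0$, then $M$ has an infinite cyclic covering, on which cut-off functions show that $0\in\spec(\Delta_0)$. This settles $n=1$ and $n=2$. It also settles $n=3$: by geometrization and Agol's theorem, a closed $3$-manifold with infinite fundamental group has a finite covering with $b_1>0$, see \cite{Ag}, \cite{AFW}. Finally, if $n=4$ and $b_1(M)=0$, then $\chi(M)=2+b_2(M)>0$. By Atiyah's $L^2$ index theorem \cite{At}, the universal covering then carries a nonzero $L^2$ harmonic form. \qed

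\medskip

{\bf H. Proof of Theorem \ref{t4}.}
We have $H^1(\pi;V)=H^1(M;V)$, and $H^2(\pi;V)$ injects into $H^2(M;V)$. So (b) implies (a). The last assertion of the theorem is the case $p=2$ of Proposition \ref{p12}.

Assume (a). We begin with an ultraproduct argument of the kind used in \cite{BS1}, \cite{BS2}. As in {\bf E}, the vanishing of $H^1$ gives \eqref{e3} for all unitary ergodic modules. Applying it to Hilbert sums, we see that an ultraproduct of a sequence of unitary ergodic modules is ergodic.

Let $X$ be a finite presentation complex of $\pi$, and let $z_1,z_2,\dots$ generate $\pi_2(X)$. For $\nu\le\infty$ let $X(\nu)$ be obtained from $X$ by attaching $3$-cells along the first $\nu$ of these elements. Then $H^j(X(\infty);V)=H^j(\pi;V)$ for $j\le2$. For finite $\nu$ and $j\le 2$ let
\[
D_j(\nu)=\partial\partial^*+\partial^*\partial
\]
be the combinatorial Laplacian of $X(\nu)$ in degree $j$. Here $*$ is transposition combined with $g\mapsto g^{-1}$, so that $D_j(\nu)$ is a square matrix over $\Z[\pi]$. On cochains with unitary coefficients it acts as the nonnegative operator $d^*d+dd^*$.

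We claim that for some $\nu$ the three matrices $D_0(\nu),D_1(\nu),D_2(\nu)$ act invertibly for all unitary ergodic modules. If not, then for some $j\le2$ and infinitely many $\nu$ there are such a module $V_\nu$ and a unit cochain $f_\nu\in C^j(X;V_\nu)$ with $\langle D_j(\nu)f_\nu,f_\nu\rangle<1/\nu$. Let $V$ be the ultraproduct of the $V_\nu$ along a nonprincipal ultrafilter. Since $X$ is finite, the $f_\nu$ define a unit cochain $f\in C^j(X;V)$. It satisfies $d^*f=0$, and $df$ vanishes on every cell of $X(\infty)$. By (a) and the ergodicity of $V$, it is a coboundary. As $d^*f=0$, this forces $f=0$, a contradiction.

Fix $\nu$ as in the claim. Let $\Sigma$ consist of these three matrices, and put $R=\Sigma^{-1}\Lambda$. All unitary ergodic modules are local. The operator $D=D_j(\nu)$ commutes with $\partial\partial^*$. So every $j$-cycle $z$ of $X(\nu)$ over $R$, with $j\le2$, is a boundary:
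\[
z=D^{-1}\partial\partial^*z=\partial\partial^*D^{-1}z.
\]
For $j\le2$ the module $H_j(\pi;R)$ is a quotient of $H_j(X(\nu);R)$, so it vanishes. Now (b) follows from Proposition \ref{p7} with $k=2$, from \eqref{e1}, and from {\bf F}. \qed

\medskip

{\bf I. Proof of Theorem \ref{t5}.}
Write $n=2k+1$, so that $k\ge3$ is odd. Let $\pi$, $X_1$, $y_1,\dots,y_m$ and $Y$ be as in the proof of Theorem \ref{t3}.

Let $V$ be the Hilbert sum of representatives of all isomorphism classes of cyclic unitary ergodic modules. For a finite complex with unitary coefficients, the vanishing of all homology and the vanishing of all cohomology are each equivalent to a positive lower bound for the combinatorial Laplacians. Every unitary representation is a sum of cyclic ones. So it suffices to make $M$ acyclic for the single module $V$.

\emph{Step 1: the rational homology.} By the theorem of Garland and Casselman \cite{Ga}, \cite{Ca}, $H_j(\pi;\Q)=0$ for $1\le j\le k$. Hence $H_j(X_1;\Q)=0$ for $0<j<k$, and $H_k(X_1;\Q)$ is spanned by spherical classes. As $\pi$ has a nontrivial finite quotient, there is a nonzero finite-dimensional ergodic module, and so $\chi(Y)=0$. Since $k$ is odd, this says that $1-b_k(X_1)+m=0$. We can therefore choose $x_0,\dots,x_m\in\pi_k(X_1)$ whose images form a basis of $H_k(X_1;\Q)$.

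Let $\mu\in\Lambda$ be the average of a finite symmetric generating set of $\pi$ that contains $1$. By \eqref{e3} its operator norm on $V$ is less than $1$. For a positive integer $a$ put
\[
y_i'=y_i+\mu^a(x_i-y_i)\in\Q\otimes\pi_k(X_1),\qquad i=1,\dots,m.
\]
The acyclicity of $Y$ implies that $dC^{k-1}(X_1;V)$ is closed and that
\[
C^k(X_1;V)/dC^{k-1}(X_1;V)\to V^m,\qquad f\mapsto(f(y_1),\dots,f(y_m)),
\]
is an isomorphism of Banach spaces. Replacing the $y_i$ by the $y_i'$ changes this map by an operator whose norm tends to zero as $a\to\infty$. Fix $a$ so large that the map remains an isomorphism. Multiply the $y_i'$ by a common denominator and attach $(k+1)$-cells to $X_1$ along them. The resulting complex $Y'$ has $H^*(Y';V)=0$. In $H_k(X_1;\Q)$ the images of $y_i'$ and $x_i$ agree. So attaching one more cell to $Y'$ along $x_0$ gives a space with the rational homology of a point.

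\emph{Step 2: the last handle.} We attach this cell as a handle with a highly twisted framing, in analogy with Dehn surgery with large coefficients (compare \cite{CL}). Thicken $Y'$ to $N'$ as in {\bf F} and put $M'=\partial N'$. By Lemma \ref{l11} and the remarks above, $H_*(M';V)=0$. As in {\bf F}, the class $x_0$ is represented by the core of an embedded $S^k\times D^{k+1}\subset M'$. Let $M_0$ be the complement of its interior, and let $T=\partial M_0=S^k\times S^k$. The local system $V$ is trivial on the simply connected space $T$. So the meridian $*\times S^k$, the longitude $S^k\times *$ and the fundamental class of $T$ define maps
\[
\mathfrak m,\ \mathfrak l:V\to H_k(M_0;V),\qquad \mathfrak t:V\to H_{2k}(M_0;V).
\]
By excision, $H_j(M',M_0;V)$ equals $V$ for $j=k+1,\,2k+1$ and vanishes otherwise. Since $M'$ is acyclic, $\mathfrak m$ and $\mathfrak t$ are bijective and $M_0$ has no other homology.

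The operator $\Phi=\mathfrak m^{-1}\mathfrak l$ on $V$ is bounded. Indeed, by the open mapping theorem, every cellular $k$-cycle $z$ of $M_0$ is homologous to the meridian with a coefficient $v$ satisfying $\|v\|\le{\rm const}\cdot\|z\|$.

Change the framing of the core by an element $\alpha\in\pi_k(SO(k+1))$. This replaces $\mathfrak l$ by $\mathfrak l+e\mathfrak m$, where $e$ is the Euler number of the bundle over $S^{k+1}$ with clutching map $\alpha$. Since $k+1$ is even, multiples of the clutching map of the tangent bundle realize all even integers $e$. Choose $e>\|\Phi\|$. Attach a $(k+1)$-handle to $N'$ with this framing, call the result $N$, and put $M=\partial N$.

As in {\bf F} we have $\pi_1(M)=\pi$. The orientable manifold $N$ has the rational homology of a point, so $M$ is a rational homology sphere. Finally, $M=M_0\cup_T(D^{k+1}\times S^k)$. So $H_j(M,M_0;V)$ again equals $V$ for $j=k+1,\,2k+1$ and vanishes otherwise. Up to sign, the two boundary maps to $H_*(M_0;V)$ are $\mathfrak m\circ(\Phi+e)$ and $\mathfrak t$. Both are bijective, and hence $H_*(M;V)=0$.

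The spectral assertions follow from Proposition \ref{p12}, since $M$ has no nonzero harmonic forms in degrees $0<j<n$. \qed

\section*{\bf Appendix: a de Rham estimate uniform over all coverings}

Let $M$ be a closed connected Riemannian manifold with fundamental group $\pi$, and let $1<p<\infty$. For a covering $\hat M\to M$ let $\Omega^j_p(\hat M)$ be the space of $j$-forms $\omega$ such that $\omega$ and its distributional differential $d\omega$ lie in $L^p$. If the covering is finite, we require in addition that the sum of $\omega$ over almost every fibre be zero. The next statement comes from the usual sheaf-theoretic proof of the de Rham theorem.

\begin{proposition}\label{p12}
Suppose that $H^*(M;V)=0$ whenever $F$ is a countable $\pi$-set and $V\subset\ell^p(F)$ is a closed invariant subspace without nonzero invariant vectors. Then there is a constant $C$ such that, for every covering $\hat M$, every closed $\omega\in\Omega^j_p(\hat M)$ equals $d\eta$ for some $\eta\in\Omega_p^{j-1}(\hat M)$ with $\|\eta\|_p\le C\|\omega\|_p$. If $p=2$, then {\rm(i)} and {\rm(ii)} of Theorem \ref{t1} hold.
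\end{proposition}

\begin{proof}
It is enough to find one constant for an arbitrary sequence of coverings $\hat M_1,\hat M_2,\dots$. Let $F_i$ be the fibre of $\hat M_i$, which is a transitive $\pi$-set. Put $V_i=\ell^p(F_i)$ if $F_i$ is infinite. If $F_i$ is finite, let $V_i\subset\ell^p(F_i)$ consist of the functions with sum zero. The $\ell^p$ sum $V$ of the $V_i$ has no nonzero invariant vectors, so $H^*(M;V)=0$.

Define a sheaf $\mathcal F^j$ on $M$ as follows. A section over $U$ is a sequence of $j$-forms $\omega_i$ on the preimages of $U$ in the $\hat M_i$, with zero fibre sums when $F_i$ is finite, such that
\[
\sum_i\int_{K_i}\big(|\omega_i|^p+|d\omega_i|^p\big)<\infty
\]
for each compact $K\subset U$. Here $K_i$ is the preimage of $K$ in $\hat M_i$. These sheaves are modules over the smooth functions on $M$, so they are fine. The kernel of $d$ on $\mathcal F^0$ is the local system $V$.

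On a Euclidean ball there is a linear operator $h$, bounded in $L^p$, such that $\omega=dh\omega$ for all closed $L^p$ forms $\omega$ of positive degree \cite[\S4]{IL}. Apply $h$ on each sheet over a small coordinate ball of $M$. This preserves the summability condition and the zero fibre sums. Hence $\mathcal F^*$ is a fine resolution of $V$, and its complex of global sections is exact. That complex is the $\ell^p$ sum of the complexes $\Omega^*_p(\hat M_i)$, and it is complete in the graph norms. The open mapping theorem gives the required constant.

Now let $p=2$. Since $\hat M$ is complete, $\Delta_j$ is the self-adjoint operator of the quadratic form $\|d\omega\|^2+\|d^*\omega\|^2$, where $d$ has its maximal domain and $d^*$ is its adjoint. For a finite covering, the $L^2$ forms split orthogonally into the forms lifted from $M$ and the forms with zero fibre sums. Both $d$ and $d^*$ respect this splitting.

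Let $\omega\in\Omega_2^j(\hat M)$ lie in the domain of $d^*$. Write $\omega=\alpha+\beta$, where $\alpha$ is closed and $\beta$ is orthogonal to the closed forms. Then $\beta$ is the primitive of $d\omega$ of least norm, so $\|\beta\|\le C\|d\omega\|$. Also $\alpha=d\eta$ with $\|\eta\|\le C\|\alpha\|$, so
\[
\|\alpha\|^2=\langle\omega,d\eta\rangle=\langle d^*\omega,\eta\rangle\le C\|d^*\omega\|\,\|\alpha\|.
\]
Therefore $\|\omega\|^2\le C^2(\|d\omega\|^2+\|d^*\omega\|^2)$. Thus $\Delta_j\ge C^{-2}$ on every infinite covering, and on the forms with zero fibre sums of every finite covering. On the lifted forms the spectrum is that of $M$. It remains to let $\varepsilon$ be the minimum of $C^{-2}$ and the least positive eigenvalue of the Laplacian on the forms of $M$.
\end{proof}

\begin{thebibliography}{AAGLZ}

\bibitem[AAGLZ]{AAGLZ} A. Abdurrahman, A. Adve, V. Giri, B. Lowe, J. Zung, {\it Hyperbolic 3-manifolds with uniform spectral gap for coclosed 1-forms}, arXiv:2404.19039.

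\bibitem[Ag]{Ag} I. Agol, {\it The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. {\bf 18} (2013).

\bibitem[AFW]{AFW} M. Aschenbrenner, S. Friedl, H. Wilton, {\it 3-manifold groups}, European Mathematical Society, 2015.

\bibitem[At]{At} M. F. Atiyah, {\it Elliptic operators, discrete groups and von Neumann algebras}, Ast\'erisque {\bf 32--33} (1976).

\bibitem[BBBS]{BBBS} Saar Bader, Shaked Bader, U. Bader, R. Sauer, {\it Fixed point properties and cohomology of Banach representations of arithmetic groups}, arXiv:2609.24951.

\bibitem[BFGM]{BFGM} U. Bader, A. Furman, T. Gelander, N. Monod, {\it Property (T) and rigidity for actions on Banach spaces}, Acta Math. {\bf 198} (2007).

\bibitem[BS1]{BS1} U. Bader, R. Sauer, {\it Higher Kazhdan property and unitary cohomology of arithmetic groups}, arXiv:2308.06517.

\bibitem[BS2]{BS2} U. Bader, R. Sauer, {\it Higher property T and below-rank phenomena of lattices}, arXiv:2511.20192.

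\bibitem[BH]{BH} A. Borel, G. Harder, {\it Existence of discrete cocompact subgroups of reductive groups over local fields}, J. Reine Angew. Math. {\bf 298} (1978).

\bibitem[BW]{BW} A. Borel, N. Wallach, {\it Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

\bibitem[Ca]{Ca} W. Casselman, {\it On a $p$-adic vanishing theorem of Garland}, Bull. Amer. Math. Soc. {\bf 80} (1974).

\bibitem[Co]{Co} P. M. Cohn, {\it Free rings and their relations}, 2nd ed., Academic Press, 1985.

\bibitem[CL]{CL} D. Cooper, D. D. Long, {\it Free actions of finite groups on rational homology 3-spheres}, Topology Appl. {\bf 101} (2000).

\bibitem[FW]{FW} M. Farber, S. Weinberger, {\it On the zero-in-the-spectrum conjecture}, Ann. of Math. {\bf 154} (2001).

\bibitem[Ga]{Ga} H. Garland, {\it $p$-adic curvature and the cohomology of discrete subgroups of $p$-adic groups}, Ann. of Math. {\bf 97} (1973).

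\bibitem[G]{G} M. Gromov, {\it Large Riemannian manifolds}, in: Lecture Notes in Math. {\bf 1201}, Springer, 1986.

\bibitem[HRS]{HRS} N. Higson, J. Roe, T. Schick, {\it Spaces with vanishing $\ell^2$-homology and their fundamental groups (after Farber and Weinberger)}, Geom. Dedicata {\bf 87} (2001).

\bibitem[IM]{IM} N. Iwahori, H. Matsumoto, {\it On some Bruhat decomposition and the structure of the Hecke rings of $p$-adic Chevalley groups}, Publ. Math. IH\'ES {\bf 25} (1965).

\bibitem[IL]{IL} T. Iwaniec, A. Lutoborski, {\it Integral estimates for null Lagrangians}, Arch. Rational Mech. Anal. {\bf 125} (1993).

\bibitem[Ka]{Ka} S. Kato, {\it Duality for representations of a Hecke algebra}, Proc. Amer. Math. Soc. {\bf 119} (1993).

\bibitem[K]{K} M. Kervaire, {\it Smooth homology spheres and their fundamental groups}, Trans. Amer. Math. Soc. {\bf 144} (1969).

\bibitem[La1]{La1} V. Lafforgue, {\it Un renforcement de la propri\'et\'e (T)}, Duke Math. J. {\bf 143} (2008).

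\bibitem[La2]{La2} V. Lafforgue, {\it Propri\'et\'e (T) renforc\'ee banachique et transformation de Fourier rapide}, J. Topol. Anal. {\bf 1} (2009).

\bibitem[Li]{Li} B. Liao, {\it Strong Banach property (T) for simple algebraic groups of higher rank}, J. Topol. Anal. {\bf 6} (2014); arXiv:1301.1861.

\bibitem[L]{L} J. Lott, {\it The zero-in-the-spectrum question}, Enseign. Math. {\bf 42} (1996).

\bibitem[Lu]{Lu} G. Lusztig, {\it Affine Hecke algebras and their graded version}, J. Amer. Math. Soc. {\bf 2} (1989).

\bibitem[V]{V} P. Vogel, {\it On the obstruction group in homology surgery}, Publ. Math. IH\'ES {\bf 55} (1982).

\bibitem[W]{W} C. T. C. Wall, {\it Classification problems in differential topology IV. Thickenings}, Topology {\bf 5} (1966).

\bibitem[Y1]{Y1} S. Ye, {\it A unified approach to the plus-construction, Bousfield localization, Moore spaces and zero-in-the-spectrum examples}, arXiv:1107.3392.

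\bibitem[Y2]{Y2} S. Ye, {\it Homology equivalences of manifolds and zero-in-the-spectrum examples}, arXiv:1301.6233.

\end{thebibliography}

\end{document}
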